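\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ii}{\mathrm i}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Par}{\mathsf P}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\supp}{supp}
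\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Classical simulation of fermionic circuits of bounded bridge degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bridge degree of a pure fermionic state is a measure of non-Gaussianity that is read off from two copies of the state.
We show that a circuit on $n$ modes whose intermediate states have bridge degree at most $k$ can be simulated exactly in time $n^{O(k)}$ times a polynomial in its size, however many of its gates are non-Gaussian.
Under the exponential time hypothesis, the order of the exponent is optimal.
This answers a question of Tarabunga.
\end{abstract}

\section{Introduction}

Let $\cH_n=(\CC^2)^{\otimes n}$ be the space of $n\ge2$ fermionic modes, or equivalently of $n$ qubits, and let $\gamma_1,\dots,\gamma_{2n}$ be its Majorana operators.
A \defn{state} is a vector in $\cH_n$ of definite parity.
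The states of free fermions are called \defn{Gaussian}, and circuits of free-fermion gates can be simulated in polynomial time \cite{Val02,TD02}.
Gaussian states can be recognised from two copies: a nonzero state $\psi$ is Gaussian if and only if $\psi\otimes\psi$ is annihilated by
\[
\Lambda=\sum_{p=1}^{2n}\gamma_p\otimes\gamma_p\,;
\]
see \cite{Bra05}.
For a general state, $\psi\otimes\psi$ has components in several eigenspaces of $\Lambda$, with eigenvalues in $8\ZZ$.
The \defn{bridge degree} $\beta(\psi)$ is the largest $k$ for which the eigenvalue $8k$ occurs.

Tarabunga \cite{Tar26} introduced this quantity.
He showed that it is a non-Gaussianity monotone, that Bell sampling witnesses it, and that it bounds from below the number of non-Gaussian gates needed to prepare a state.
He left open whether it also bounds the cost of classical simulation.
The difficulty is that the definition gives equations for $\psi$ but no decomposition of it.
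Already among states of bridge degree one, neither the number of non-Gaussian gates needed nor the number of Gaussian summands needed is bounded (Remark~\ref{rem:dimension}).
Our main theorem answers the question.

\begin{theorem}\label{thm:A}
Let $C=(g_1,\dots,g_L)$ be a circuit on $n$ modes, let $\psi^{(t)}=g_t\cdots g_1|0\cdots0\rangle$, and let $k=\max_t\beta(\psi^{(t)})$.
There is a deterministic algorithm which, given $C$, computes exactly any prescribed amplitude, marginal or Pauli expectation of $\psi^{(L)}$ in time
\[
n^{O(k)}\,|C|^{O(1)}.
\]
The algorithm is not told $k$. It computes every $\beta(\psi^{(t)})$ within the same time.
\end{theorem}

We use the word ``circuit'' broadly.
Fix a number field $\KK\subset\CC$ that contains $\ii=\sqrt{-1}$ and is closed under conjugation.
A \defn{gate} is an operator on $\cH_n$ that either preserves or reverses parity, written out as a $\KK$-linear combination of Pauli strings.
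A \defn{circuit} $C$ is a list of gates, and $|C|\ge n$ is its length in bits.
Gates need not be local or unitary, so measurement and postselection are included.
A \defn{marginal} of $\psi$ is the squared norm of its projection onto prescribed values of any set of qubits.

One might hope for a cost of $2^{O(k)}|C|^{O(1)}$, as for circuits with $k$ local non-Gaussian gates.
The exponential time hypothesis rules this out.

\begin{theorem}\label{thm:B}
Assume the exponential time hypothesis.
For no computable function $f$ can the running time in Theorem~\ref{thm:A} be replaced by $f(k)\,|C|^{o(k)}$.
This holds even for unitary gates on at most four qubits, and even if we only ask whether a one-qubit marginal is zero.
\end{theorem}

We also describe the states of small bridge degree.
Let $r(\psi)$ be the least $d$ such that some Gaussian unitary takes $\psi$ to a superposition of basis states with at most $d$ particles.

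\begin{theorem}\label{thm:C}
Every nonzero state satisfies $2\beta(\psi)\le r(\psi)\le 32\beta(\psi)^2$.
In particular, a state of bridge degree $k$ is a sum of at most $(n+1)^{32k^2}$ pairwise orthogonal Gaussian states.
\end{theorem}

The algorithm does not use Theorem~\ref{thm:C}, which would give the wrong exponent.
Instead it stores the amplitudes in one Hamming ball of radius $4k+2$.
A family of quadratic equations allows us to enlarge the ball.
The same equations force an exchange property on the support of the state, which allows us to move the ball to wherever it is needed.

Section~\ref{s:bridge} contains background on the bridge degree.
In Section~\ref{s:exchange} we derive the equations and the exchange property, and in Section~\ref{s:simulation} we use them to prove Theorem~\ref{thm:A}.
Table~\ref{table:where} shows where each part of the algorithm is found.
Theorems \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{s:few}, which depends only on Section~\ref{s:bridge}.
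Two sign calculations and an estimate of bit lengths are kept for Appendix~\ref{app}.

\begin{table}[ht]
\centering
\begin{tabular}{r|l}
Proposition~\ref{p:amplitudes} & Computing an arbitrary amplitude from one ball\\
Lemma~\ref{l:linear} & Applying Gaussian operators\\
Proposition~\ref{p:inner} & Computing inner products\\
Proposition~\ref{p:sums} & Computing marginals and the bridge degree after a general gate
\end{tabular}
\caption{The parts of the algorithm in Theorem~\ref{thm:A}.}
\label{table:where}
\end{table}

\subsection{Comparison to other work}

Polynomial-time simulation of free fermions is due to Valiant \cite{Val02} and to Terhal and DiVincenzo \cite{TD02}.
Its extensions mostly expand a state or a gate as a sum of Gaussian ones, at a cost governed by the Gaussian rank or extent \cite{BG17,CS23,DK24,ROK24}.
Another approach compresses the effect of a few non-Gaussian gates into a few modes \cite{MH25}.
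For circuits with few non-Gaussian gates these methods are faster than ours, but their general bounds grow exponentially with the number of such gates.
Theorem~\ref{thm:A} puts a condition only on the states that the circuit passes through.
In this respect it resembles the theorems of Jozsa and Linden \cite{JL03} and Vidal \cite{Vid03} on circuits that create little entanglement.
The closest bosonic analogue is simulation at bounded stellar rank \cite{CFGM21}.
We know of no earlier upper bound on simulation cost, or on Gaussian rank, in terms of the bridge degree.

In bridge degree zero, the contents of Section~\ref{s:exchange} are classical.
Gaussian states are the pure spinors of Cartan and Chevalley \cite{Che54}.
Their quadratic equations are known as the Wick relations or matchgate identities, and determine all amplitudes from those in a ball of radius two \cite{CG14}.
Their supports are even $\Delta$-matroids \cite{Bou87,Wen93}.
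Calvert, Dermenjian, Fink and Smith \cite[Appendix~A]{CDFS25} write a Casimir eigenbasis for the quadrics on the spin module as character sums over the antipodes of faces of the cube.
They also obtain exchange properties by tropicalising quadrics.
We use both techniques, in Lemma~\ref{l:spectrum} and Corollary~\ref{c:exchange} respectively, and include the short proofs in our own sign conventions.

Solving for distant coordinates wherever some polynomial is nonzero is also a step in the Noetherianity theorems for Pl\"ucker and half-spin varieties \cite{DE18,CDEST24}.
A recursion of this kind takes exponential time to reach a distant amplitude.
It is the exchange property that makes it efficient here.

The second moment of $\Lambda$ on $\psi\otimes\psi$ is a function of the covariance matrix of $\psi$.
Up to normalisation it is the first fermionic antiflatness of \cite{SST25}, and related quantities are shown in \cite{TJM+26} to bound the error in Wick's theorem.
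Such a moment bound gives approximate information about one state.
The exact conclusion of Theorem~\ref{thm:C} comes from having the bound on a whole complex orbit, where the theory of Kempf \cite{Kem78} and Ness \cite{Nes84} applies.

\section{The bridge degree}\label{s:bridge}

In this section we fix notation for fermionic operators and diagonalise $\Lambda$.
We then record how the bridge degree behaves under the operations that we will need.

\subsection{States and operators}

We index the standard basis $e_I$ of $\cH_n$ by the subsets $I\subseteq[n]$, and write $\psi=\sum_I\psi_Ie_I$.
The numbers $\psi_I$ are the \defn{amplitudes} of $\psi$, and $\supp\psi=\{I:\psi_I\ne0\}$.
Thus $\psi$ is a state if all sets in its support have the same parity.
States need not be normalised, and we count the zero vector as a state of bridge degree zero.
The inner product is $\ip\phi\psi=\sum_I\overline{\phi_I}\psi_I$.
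We identify $\cH_n\otimes\cH_{n'}$ with $\cH_{n+n'}$ by $e_I\otimes e_J=e_{I\cup(n+J)}$.

Let $\sigma(j,I)=(-1)^{|\{i\in I\,:\,i<j\}|}$.
The annihilation operator $a_j$ sends $e_I$ to $\sigma(j,I)e_{I\setminus j}$ if $j\in I$, and to zero otherwise.
The Majorana operators
\[
\gamma_{2j-1}=a_j+a_j^\dagger,\qquad \gamma_{2j}=-\ii(a_j-a_j^\dagger)
\]
are Hermitian, anticommute and square to one.
Every Pauli string is a power of $\ii$ times a product of distinct $\gamma_p$, and this product can be found in polynomial time.

A \defn{linear element} is an operator $v=\sum_pc_p\gamma_p$ with $c_p\in\CC$.
Its square is the scalar $\sum_pc_p^2$.
A \defn{Gaussian operator} is a scalar multiple of a product of linear elements, and a \defn{Gaussian state} is a nonzero image of $e_\emptyset$ under such an operator.
Examples of Gaussian operators are the Pauli strings, the projections $a_j^\dagger a_j$ and $a_ja_j^\dagger$, and the elements of $\Spin(2n,\CC)$.

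\subsection{Faces of the cube}

It is convenient to work with
\[
\Omega=\tfrac12\Lambda=\sum_{j=1}^n\bigl(a_j\otimes a_j^\dagger+a_j^\dagger\otimes a_j\bigr).
\]
We say that $\lambda$ \defn{occurs} in a state $\psi$ if $\psi\otimes\psi$ has a nonzero component in the $\lambda$-eigenspace of~$\Omega$.

Let $I\subseteq[n]$ and $S=\{s_1<\dots<s_m\}\subseteq[n]$.
The sets $I\sd T$ with $T\subseteq S$ form a face of the $n$-cube, in which the antipode of $I\sd T$ is $I\sd(S\setminus T)$.
For $T,U\subseteq S$ put
\begin{gather*}
\epsilon_S(T)=(-1)^{|T\cap\{s_2,s_4,\dots\}|},\qquad
h_{I,S}(T)=\epsilon_S(T)\,\psi_{I\sd T}\,\psi_{I\sd(S\setminus T)},\\
\widehat h_{I,S}(U)=\sum_{T\subseteq S}(-1)^{|T\cap U|}h_{I,S}(T).
\end{gather*}

\begin{lemma}\label{l:spectrum}
A number $\lambda$ occurs in a state $\psi$ if and only if $\widehat h_{I,S}(U)\ne0$ for some $I$, $S$ and $U\subseteq S$ with $|S|-2|U|=\lambda$.
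If $\lambda$ occurs, then $\lambda\in4\ZZ$ and $-\lambda$ also occurs.
\end{lemma}

\begin{proof}
Since $\sigma(j,J)\sigma(j,J')=\sigma(j,J\sd J')$, we have
\[
\Omega(e_J\otimes e_{J'})=\sum_{j\in J\sd J'}\sigma(j,J\sd J')\,e_{J\sd j}\otimes e_{J'\sd j}.
\]
Fix $I$ and $S$, and set $f_T=\epsilon_S(T)\,e_{I\sd T}\otimes e_{I\sd(S\setminus T)}$.
Both $\sigma(s_j,S)$ and $\epsilon_S(T\sd s_j)/\epsilon_S(T)$ equal $(-1)^{j-1}$, so $\Omega f_T=\sum_{s\in S}f_{T\sd s}$.
Hence $\sum_T(-1)^{|T\cap U|}f_T$ is an eigenvector with eigenvalue $|S|-2|U|$.
Its inner product with $\psi\otimes\psi$ is $\widehat h_{I,S}(U)$.
As $I$, $S$ and $U$ vary, these eigenvectors span $\cH_n\otimes\cH_n$.
Since $\Omega$ is Hermitian, the first claim follows.

Suppose that $\widehat h_{I,S}(U)\ne0$.
Then $S$ is the symmetric difference of two sets in $\supp\psi$, so $m=|S|$ is even and $h_{I,S}(S\setminus T)=(-1)^{m/2}h_{I,S}(T)$.
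Replacing $T$ by $S\setminus T$ in the sum shows that $|U|\equiv m/2\pmod 2$.
Thus $m-2|U|\in4\ZZ$.
Finally, all $T$ with $h_{I,S}(T)\ne0$ have the same parity, so $\widehat h_{I,S}(S\setminus U)=\pm\widehat h_{I,S}(U)$.
\end{proof}

So $\beta(\psi)\le k$ if and only if every $\lambda$ that occurs in $\psi$ satisfies $|\lambda|\le4k$.

\begin{example}\label{ex:cat}
Let $m\ge2$ be even and $\psi=e_\emptyset+c\,e_{[m]}$ with $c\ne0$.
The only face of positive dimension that contributes is the one with $I=\emptyset$ and $S=[m]$.
There $\widehat h_{I,S}(U)=c\,(1+(-1)^{m/2+|U|})$.
Hence $\beta(\psi)=\lfloor m/4\rfloor$.
\end{example}

\subsection{Operations on states}

The first part of the next lemma is a form of Tarabunga's monotonicity theorem \cite{Tar26}.

\begin{lemma}\label{l:operations}
Let $\psi\in\cH_n$ and $\phi\in\cH_{n'}$ be states.
\begin{enumerate}
\item If $g$ is a Gaussian operator, then $\beta(g\psi)\le\beta(\psi)$.
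\item The complex conjugate satisfies $\beta(\overline\psi)=\beta(\psi)$.
\item The state $\psi\otimes\phi\in\cH_{n+n'}$ satisfies $\beta(\psi\otimes\phi)\le\beta(\psi)+\beta(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a linear element with $v^2\ne0$.
Conjugation by $v$ acts on the span of the $\gamma_p$ by a complex orthogonal matrix, so $v\otimes v$ commutes with $\Lambda$.
By continuity this holds for every linear element.
Therefore $g\otimes g$ preserves each eigenspace of $\Omega$, which proves (1).
Part (2) holds because $\Omega$ is a real matrix.

For (3), write a face of the $(n+n')$-cube as a product of two faces, with $S=S'\cup(n+S'')$.
Its function $h$ vanishes unless $|S'|$ is even.
In that case $\epsilon_S$ is the product of $\epsilon_{S'}$ and $\epsilon_{S''}$, so $h$ and $\widehat h$ are the products of the corresponding functions for $\psi$ and $\phi$.
By Lemma~\ref{l:spectrum}, any number occurring in $\psi\otimes\phi$ is the sum of one occurring in $\psi$ and one occurring in $\phi$.
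\end{proof}

\section{Exchange equations}\label{s:exchange}

In this section we show that a state of bridge degree $k$ is determined by $O(n^{4k+2})$ of its amplitudes, and that any other amplitude can be recovered from these quickly.

\subsection{Warm up: Gaussian states}

Let $\psi$ be Gaussian with $\psi_\emptyset\ne0$.
Only $\lambda=0$ occurs, so Lemma~\ref{l:spectrum} gives $\widehat h_{\emptyset,\{1,2,3,4\}}(\emptyset)=0$.
This is the relation
\[
\psi_\emptyset\psi_{1234}=\psi_{12}\psi_{34}-\psi_{13}\psi_{24}+\psi_{14}\psi_{23}.
\]
It can be read in two ways.
It computes $\psi_{1234}$ from amplitudes nearer to $\emptyset$.
It also shows that if $\psi_{1234}\ne0$, then one of $\psi_{12},\psi_{13},\psi_{14}$ is nonzero.
For Gaussian states one usually needs neither reading, because $\psi_J/\psi_\emptyset$ is a Pfaffian.
In higher bridge degree we have no such formula, but both readings survive.

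\subsection{The equations and the exchange property}

\paragraph{Exchange equations of level $k$}
These are the quadrics in the collection
$\cE_{n,k}=\{F_{I,S,s}: I,S\subseteq[n],\ s\in S,\ |S|>4k+2\}$, where
\begin{equation}\label{eq:exchange}
F_{I,S,s}=\sum_{T\subseteq S\setminus s}\epsilon_S(T)\,x_{I\sd T}\,x_{I\sd(S\setminus T)}.
\end{equation}
The term with $T=\emptyset$ is $x_Ix_{I\sd S}$.
In every other term, both $T$ and $S\setminus T$ are proper subsets of $S$.

\begin{proposition}\label{p:equations}
The amplitudes of a state of bridge degree at most $k$ satisfy $\cE_{n,k}$.
\end{proposition}

\begin{proof}
We have $2F_{I,S,s}(\psi)=\widehat h_{I,S}(\emptyset)+\widehat h_{I,S}(\{s\})$.
The two summands belong to the eigenvalues $|S|$ and $|S|-2$.
Both eigenvalues exceed $4k$, so both summands vanish by Lemma~\ref{l:spectrum}.
\end{proof}

A sum that vanishes cannot have exactly one nonzero term.
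Applied to \eqref{eq:exchange}, this gives the following property of supports.
For $k=0$ it is the exchange axiom for even $\Delta$-matroids.

\begin{corollary}\label{c:exchange}
Let $\beta(\psi)\le k$, let $I,J\in\supp\psi$, and let $s\in I\sd J$.
Then there is a set $S$ with
\[
s\in S\subseteq I\sd J,\qquad |S|\le4k+2,\qquad I\sd S\in\supp\psi.
\]
\end{corollary}

\begin{proof}
Choose $S$ minimal subject to the first and third conditions, which $I\sd J$ itself satisfies.
Suppose that $|S|>4k+2$.
Then $F_{I,S,s}(\psi)=0$, and its term with $T=\emptyset$ is nonzero.
So some term with $T\ne\emptyset$ is nonzero too.
The set $S\setminus T$ contains $s$, and $I\sd(S\setminus T)\in\supp\psi$.
This contradicts minimality.
\end{proof}

\subsection{Charts}

\begin{definition}
Let $\psi$ be a nonzero state with amplitudes in $\KK$ and $\beta(\psi)\le k$.
A \defn{$k$-chart} of $\psi$ consists of the number $k$, a \defn{centre} $I\in\supp\psi$, and the table of all amplitudes $\psi_{I\sd S}$ with $|S|\le4k+2$.
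The chart of the zero state is a special symbol.
\end{definition}

A $k$-chart has at most $(n+1)^{4k+2}$ entries.
All our procedures are trivial on the zero state, and we do not mention this case again.
Until the proof of Theorem~\ref{thm:A} we measure time in \defn{steps}.
A step is a bit operation, or an arithmetic operation, conjugation or zero test in $\KK$.

\begin{lemma}\label{l:extend}
Given a $k$-chart of $\psi$ with centre $I$, and $R\ge4k+2$, we can compute all $\psi_{I\sd S}$ with $|S|\le R$ in $(2n)^{O(R)}$ steps.
\end{lemma}

\begin{proof}
Take the sets $S$ with $|S|>4k+2$ in order of increasing size, and choose any $s\in S$.
By Proposition~\ref{p:equations},
\begin{equation}\label{eq:recursion}
\psi_{I\sd S}=-\frac1{\psi_I}\sum_{\emptyset\ne T\subseteq S\setminus s}\epsilon_S(T)\,\psi_{I\sd T}\,\psi_{I\sd(S\setminus T)},
\end{equation}
and every amplitude on the right is already known.
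There are at most $(2n+1)^R$ pairs $T\subseteq S$ with $|S|\le R$.
\end{proof}

Taking $R=n$ would recover the whole state, but in exponential time.
To reach a distant amplitude we move the centre instead.

\begin{proposition}\label{p:amplitudes}
Given a $k$-chart of $\psi$ and any $J\subseteq[n]$, we can compute $\psi_J$ in $(2n)^{O(k+1)}$ steps.
\end{proposition}

\begin{proof}
Let $R=4k+2$ and let $I$ be the current centre.
If $|I\sd J|\le R$, we read $\psi_J$ from the table.
Otherwise we search the table for a nonempty $S\subseteq I\sd J$ with $\psi_{I\sd S}\ne0$.
If there is none, then $\psi_J=0$ by Corollary~\ref{c:exchange}.

If there is one, we use Lemma~\ref{l:extend} to compute the amplitudes within distance $2R$ of $I$.
These include all amplitudes within distance $R$ of $I\sd S$, so we have a $k$-chart centred at $I\sd S$.
The new centre is strictly nearer to $J$.
The procedure therefore stops after at most $n$ moves.
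\end{proof}

\begin{remark}
The radius $4k+2$ is the smallest possible, both in Corollary~\ref{c:exchange} and in the definition of a chart.
By Example~\ref{ex:cat}, the states $e_\emptyset+c\,e_{[4k+2]}$ with $c\ne0$ all have bridge degree $k$, and they agree on every smaller ball about $\emptyset$.
\end{remark}

\section{Simulating circuits}\label{s:simulation}

In this section we prove Theorem~\ref{thm:A}.
To build a chart of a new state we need three things: a bound on its bridge degree, a point of its support, and a way to compute its amplitudes.
We obtain these first for Gaussian operators.
This is enough to compute inner products, and inner products supply what is missing for a general gate.

\subsection{Gaussian operators}

\begin{lemma}\label{l:linear}
Let $v$ be a linear element with coefficients in $\KK$ such that $v^2\ne0$, or let $v$ be one of the $a_j$ or $a_j^\dagger$.
Given a $k$-chart of $\psi$, we can compute a $k$-chart of $v\psi$ in $(2n)^{O(k+1)}$ steps.
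\end{lemma}

\begin{proof}
We have $\beta(v\psi)\le k$ by Lemma~\ref{l:operations}.
Each amplitude $(v\psi)_J$ is an explicit linear combination of the $n$ amplitudes $\psi_{J\sd j}$, so Proposition~\ref{p:amplitudes} computes it.
It remains to find a centre or to show that $v\psi=0$.
Let $I$ be the centre of the given chart.

If $v^2\ne0$, then $(v(v\psi))_I=v^2\psi_I\ne0$.
Hence one of the sets $I\sd j$ lies in $\supp(v\psi)$, and we try them all.

If $v=a_j$, then $\supp(v\psi)$ consists of the sets $J\setminus j$ with $j\in J\in\supp\psi$.
If such a $J$ exists, then one lies in the given chart.
This is clear when $j\in I$, and otherwise it follows from Corollary~\ref{c:exchange} with $s=j$.
So a search of the table either finds a centre or proves that $v\psi=0$.
The case $v=a_j^\dagger$ is the same, using the sets $J$ that avoid $j$.
\end{proof}

By repeating the lemma we can apply any Pauli string, or any projection onto prescribed values of a set of qubits, within the same bound.

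\begin{lemma}\label{l:tensor}
Given $k$-charts of $\phi,\psi\in\cH_n$, we can compute a $k$-chart of $\overline\phi$ and a $2k$-chart of $\phi\otimes\psi\in\cH_{2n}$ in $(2n)^{O(k+1)}$ steps.
\end{lemma}

\begin{proof}
The bounds on the bridge degree are in Lemma~\ref{l:operations}.
For $\overline\phi$ we conjugate the table.
If the given centres are $I$ and $J$, then $I\cup(n+J)$ is a centre for $\phi\otimes\psi$.
Each amplitude of $\phi\otimes\psi$ is a product of two amplitudes supplied by Proposition~\ref{p:amplitudes}.
\end{proof}

\subsection{Inner products}

We use two Gaussian operators on $\cH_{2n}$, namely
\begin{equation}\label{eq:AB}
A=\prod_{j=1}^n(1+\ii\,a_{n+j}a_j),\qquad
B_z=\prod_{p=1}^{2n}(1+\ii z\,\gamma_p\gamma_{2n+p})\quad\text{for integers }z\ge2.
\end{equation}
The next lemma is verified in Appendix~\ref{app:signs}.

\begin{lemma}\label{l:identities}
Each of $A$ and $B_z$ is an explicit product of $4n$ linear elements over $\KK$ with nonzero squares.
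\begin{enumerate}
\item If $\phi,\psi\in\cH_n$ are states of the same parity $\pi\in\{0,1\}$, then
$\bigl(A(\overline\phi\otimes\psi)\bigr)_\emptyset=\ii^\pi\ip\phi\psi$.
\item Let $\chi\in\cH_n$ be a state, and let $w_\lambda$ be the squared norm of the component of $\chi\otimes\chi$ in the $\lambda$-eigenspace of $\Omega$. Then
\[
\ip{\chi\otimes\chi}{B_z(\chi\otimes\chi)}=\sum_{\lambda=-n}^nw_\lambda\,(1+z)^{n+\lambda}(1-z)^{n-\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:inner}
Given $k$-charts of $\phi,\psi\in\cH_n$, we can compute $\ip\phi\psi$ in $(2n)^{O(k+1)}$ steps.
\end{proposition}

\begin{proof}
The centres tell us the parities.
If these differ, the inner product is zero.
Otherwise we form a $2k$-chart of $\overline\phi\otimes\psi$ by Lemma~\ref{l:tensor}, and apply the factors of $A$ one at a time by Lemma~\ref{l:linear}.
We then compute the amplitude at $\emptyset$ by Proposition~\ref{p:amplitudes} and use Lemma~\ref{l:identities}(1).
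\end{proof}

\subsection{General gates}

A gate takes a state to a sum of its images under Pauli strings.
The bridge degree of this sum may be far larger than that of the summands, as Example~\ref{ex:cat} shows.
We can nevertheless determine it at a cost that depends only on the summands.

\begin{proposition}\label{p:sums}
Let $\chi^1,\dots,\chi^\ell\in\cH_n$ be states of the same parity, given by $k$-charts, and let $\chi=\sum_b\chi^b$.
In $\ell^{O(1)}(2n)^{O(k+1)}$ steps we can compute any of the following:
\begin{enumerate}
\item a prescribed amplitude of $\chi$;
\item a prescribed marginal of $\chi$;
\item a point of $\supp\chi$, or the information that $\chi=0$;
\item the bridge degree $\beta(\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Proposition~\ref{p:amplitudes}.
For (2), let $\Pi$ be the relevant projection.
Then $\|\Pi\chi\|^2=\sum_{b,c}\ip{\chi^b}{\Pi\chi^c}$, and we compute each term by Lemma~\ref{l:linear} and Proposition~\ref{p:inner}.
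For (3), we first compute $\|\chi\|^2$.
If it is nonzero, we fix the values of the qubits one after another, always keeping the marginal nonzero.

For (4), expand
\[
\ip{\chi\otimes\chi}{B_z(\chi\otimes\chi)}=\sum_{b,b',c,c'}\ip{\chi^b\otimes\chi^{b'}}{B_z(\chi^c\otimes\chi^{c'})}.
\]
Lemmas \ref{l:linear} and~\ref{l:tensor} give $2k$-charts of the two vectors in each term.
So Proposition~\ref{p:inner}, applied on $2n$ modes, computes the term.
We do this for $z=2,3,\dots,2n+2$.
After division by $(1-z)^{2n}$, Lemma~\ref{l:identities}(2) becomes a Vandermonde system for the $2n+1$ numbers $w_\lambda$, with distinct nodes $(1+z)/(1-z)$.
We solve it.
If $\chi\ne0$, the largest $\lambda$ with $w_\lambda\ne0$ is $4\beta(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $k_t=\beta(\psi^{(t)})$.
For $t=0,\dots,L$ in turn, we compute $k_t$ and a $k_t$-chart of $\psi^{(t)}$.
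We start from $\psi^{(0)}=e_\emptyset$, which has $k_0=0$.

Suppose that this has been done for $t-1$, and let $g_t=\sum_{b=1}^\ell c_bP_b$ be the given expansion in Pauli strings.
Since $g_t$ preserves or reverses parity, after collecting terms the $P_b$ all preserve parity or all reverse it.
Lemma~\ref{l:linear} gives $k_{t-1}$-charts of the states $\chi^b=c_bP_b\psi^{(t-1)}$, whose sum is $\psi^{(t)}$.
Parts (3) and (4) of Proposition~\ref{p:sums} give a centre for $\psi^{(t)}$ and the number $k_t$.
At most $(n+1)^{4k_t+2}$ uses of part (1) then fill in the table.
As $k_{t-1},k_t\le k$, this takes $\ell^{O(1)}(2n)^{O(k+1)}$ steps.

From the final chart we obtain amplitudes and marginals by Proposition~\ref{p:sums}.
We obtain $\ip{\psi^{(L)}}{P\psi^{(L)}}$ for a Pauli string $P$ by Lemma~\ref{l:linear} and Proposition~\ref{p:inner}.
The total number of steps is $n^{O(k)}|C|^{O(1)}$.
By Lemma~\ref{l:bits}, each step takes $|C|^{O(1)}$ bit operations.
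\end{proof}

\begin{remark}
The algorithm reads the gates one at a time, and the projection onto a measurement outcome is a gate.
It can therefore sample from circuits in which later gates depend on earlier outcomes.
In that case $k$ is the largest bridge degree on the branch that is followed.
The algorithm can also start from any state that is given by a chart, with the same bound on the number of steps.
Then, by Lemma~\ref{l:operations}, the cost of simulating Gaussian gates and measurements is controlled by the bridge degree of the input alone.
\end{remark}

\section{States with few particles}\label{s:few}

In this section we compare the bridge degree with the number of particles.
One direction is simple and leads to the lower bounds.
The other is the main part of Theorem~\ref{thm:C}.

\subsection{Lower bounds}

\begin{lemma}\label{l:few}
If $\psi$ is a state and every set in $\supp\psi$ has at most $d$ elements, then $\beta(\psi)\le\lfloor d/2\rfloor$.
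\end{lemma}

\begin{proof}
If $h_{I,S}\ne0$, then $S$ is the symmetric difference of two sets in the support, so $|S|\le2d$.
Lemma~\ref{l:spectrum} gives $4\beta(\psi)\le2d$.
\end{proof}

\begin{remark}\label{rem:dimension}
The states with exactly $2k+1$ particles form a linear space of dimension $\binom n{2k+1}$, and all have bridge degree at most $k$.
So for fixed $k$ no parametrisation of these states can improve on the size of a chart by more than a factor of two in the exponent.
The Gaussian states of a given parity form a cone of dimension $\binom n2+1$ \cite{Che54}.
Hence, for fixed $k\ge1$, a general state with $2k+1$ particles needs at least a constant times $n^{2k-1}$ Gaussian summands.
A unitary circuit on $n$ modes with $t$ non-Gaussian gates of bounded size has $O((t+1)n^2)$ parameters, so the same lower bound applies to $t$.
\end{remark}

For Theorem~\ref{thm:B} we use a result of Chen, Huang, Kanj and Xia \cite{CHKX06}.
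It states that, under the exponential time hypothesis, there is no computable $f$ for which one can decide in time $f(q)N^{o(q)}$ whether a graph on $N$ vertices has a clique of size $q$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G$ be a simple graph on $[N]$ and let $2\le q\le N$.
We use qubits $(b,u)$ for $b\in[q]$ and $u\in[N]$, a qubit $*$, and a qubit $*_{bc}$ for each pair $b<c$ in $[q]$.
The circuit has three stages.

First, flip the qubit $*$ and the qubits $(b,1)$ for all $b$.

Second, for each $b$ and for $u=1,\dots,N-1$ in turn, apply to the qubits $(b,u)$ and $(b,u+1)$ the gate that fixes $|00\rangle$ and $|11\rangle$ and acts by
\[
|10\rangle\mapsto\tfrac35|10\rangle+\tfrac45|01\rangle,\qquad
|01\rangle\mapsto-\tfrac45|10\rangle+\tfrac35|01\rangle.
\]
The support now consists of all sets $\{*,(1,u_1),\dots,(q,u_q)\}$ with $u_1,\dots,u_q\in[N]$.

Third, for each $b<c$ and each pair $(u,u')$ of equal or nonadjacent vertices, swap $*$ with $*_{bc}$, controlled on both $(b,u)$ and $(c,u')$ being occupied.
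These gates permute the basis vectors.
On a set in the support, at most one of them acts for each pair $b<c$.
So once the particle at $*$ has left, it does not return.
It stays at $*$ if and only if $u_1,\dots,u_q$ are distinct and pairwise adjacent.

Thus the marginal for $*$ to be occupied is nonzero if and only if $G$ has a clique of size $q$.
The circuit has size $N^{O(1)}$.
Every intermediate state has at most $q+1$ particles, so $k\le(q+1)/2$ by Lemma~\ref{l:few}.
In a running time $f(k)|C|^{o(k)}$ we may assume that both $f$ and the exponent are nondecreasing.
Such an algorithm would therefore find whether a clique exists in time $f(q)N^{o(q)}$.
\end{proof}

\subsection{Distance from a Gaussian state}

Let $\fp$ be the real span of the Hermitian operators $\ii\gamma_p\gamma_{p'}$ with $p<p'$, and declare these operators orthonormal.
Then $\ii\fp$ is the Lie algebra of the compact group $\Spin(2n)$, and the inner product is invariant.
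For $\phi\ne0$, the norm of the moment map at $\phi$ is
\[
\mu(\phi)=\max\left\{\frac{\ip\phi{H\phi}}{\ip\phi\phi}: H\in\fp,\ |H|=1\right\}.
\]
We need the following standard theorem, which we state for this representation.
See \cite[Chapter~10]{GRS21} for an analytic proof.

\begin{theorem}[Kempf \cite{Kem78}, Ness \cite{Nes84}]\label{t:KN}
Let $\psi\ne0$, and suppose that $m=\inf\{\mu(g\psi):g\in\Spin(2n,\CC)\}$ is positive.
Then there is $H\in\fp$ with $|H|=1$ such that $\psi$ is a sum of eigenvectors of $H$ with eigenvalues at least $m$.
\end{theorem}

\begin{lemma}\label{l:moment}
If $\phi$ is a nonzero state with $\beta(\phi)\le k$, then $\mu(\phi)^2\ge n-32k^2$.
\end{lemma}

\begin{proof}
Normalise $\phi$, so that $\mu(\phi)^2=\sum_{p<p'}\ip\phi{\ii\gamma_p\gamma_{p'}\phi}^2$.
Then
\[
(8k)^2\ge\|\Lambda(\phi\otimes\phi)\|^2=\sum_{p,p'}\ip\phi{\gamma_p\gamma_{p'}\phi}^2=2n-2\mu(\phi)^2.\qedhere
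\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k=\beta(\psi)$.
Gaussian unitaries preserve the bridge degree by Lemma~\ref{l:operations}, so $2k\le r(\psi)$ by Lemma~\ref{l:few}.

The upper bound is trivial if $n\le32k^2$, so assume that $n>32k^2$.
By Lemma~\ref{l:operations}, every point of the $\Spin(2n,\CC)$-orbit of $\psi$ has bridge degree at most $k$.
Lemma~\ref{l:moment} then shows that Theorem~\ref{t:KN} applies, with $m\ge\sqrt{n-32k^2}$.
Let $H$ be the operator that it provides.

Conjugation by products of real linear elements of square one induces the action of the orthogonal group $\mathrm O(2n)$ on $\fp$.
By the normal form for real skew-symmetric matrices, there is therefore a Gaussian unitary $V$ with
\[
VHV^{-1}=-\ii\sum_{j=1}^n\xi_j\gamma_{2j-1}\gamma_{2j}=\sum_{j=1}^n\xi_j(1-2a_j^\dagger a_j),\qquad \xi_j\ge0,\quad\sum_j\xi_j^2=1.
\]
This operator is diagonal in the basis $e_I$.
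For every $I\in\supp(V\psi)$ we obtain
\[
\sqrt{n-32k^2}\ \le\ \sum_{j\notin I}\xi_j-\sum_{j\in I}\xi_j\ \le\ \sum_{j\notin I}\xi_j\ \le\ \sqrt{n-|I|},
\]
where the last step is the Cauchy--Schwarz inequality.
So $|I|\le32k^2$, as required.

The vectors $V^{-1}e_I$ are pairwise orthogonal Gaussian states, and at most $(n+1)^{32k^2}$ of them occur in $\psi$.
When $n\le32k^2$ the same holds with $V=1$.
\end{proof}

We have not determined the true order of the upper bound.

\begin{question}
Is $r(\psi)=O(\beta(\psi))$?
\end{question}

\appendix

\section{Explicit calculations}\label{app}

This appendix supplies the two facts that were used without proof in Section~\ref{s:simulation}.

\subsection{The operators $A$ and $B_z$}\label{app:signs}

\begin{proof}[Proof of Lemma~\ref{l:identities}]
The factors within each product in \eqref{eq:AB} commute.
Write $u=a_{n+j}$.
Then $u^2=0$, the operator $u$ anticommutes with $\gamma_{2j-1}$ and $\gamma_{2j}$, and $a_j=\frac12(\gamma_{2j-1}+\ii\gamma_{2j})$.
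Therefore
\[
1+\ii\,ua_j=\bigl(1+\tfrac\ii2u\gamma_{2j-1}\bigr)\bigl(1-\tfrac12u\gamma_{2j}\bigr)
=\bigl(\gamma_{2j-1}+\tfrac\ii2u\bigr)\,\gamma_{2j-1}\,\bigl(\gamma_{2j}-\tfrac12u\bigr)\,\gamma_{2j},
\]
and each of the four linear elements has square one.
Likewise
\[
1+\ii z\,\gamma_p\gamma_{2n+p}=\gamma_p\,(\gamma_p+\ii z\,\gamma_{2n+p}),
\]
where the squares are $1$ and $1-z^2\ne0$.

For (1), let $I=\{j_1<\dots<j_m\}$.
Reordering the creation operators gives
\[
e_I\otimes e_I=a_{j_1}^\dagger\cdots a_{j_m}^\dagger\,a_{n+j_1}^\dagger\cdots a_{n+j_m}^\dagger e_\emptyset
=(-1)^{\binom m2}\prod_{j\in I}\bigl(a_j^\dagger a_{n+j}^\dagger\bigr)e_\emptyset.
\]
So the term $\ii^m\prod_{j\in I}a_{n+j}a_j$ of $A$ sends $e_I\otimes e_I$ to $\ii^m(-1)^{\binom m2}e_\emptyset=\ii^{m^2}e_\emptyset$.
It sends no other basis vector to a nonzero multiple of $e_\emptyset$.
If $m\equiv\pi\pmod2$, then $\ii^{m^2}=\ii^\pi$.
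Summing over $I$ proves (1).

For (2), the operators $\gamma_p\otimes\gamma_p$ are $2n$ commuting Hermitian involutions with sum $2\Omega$.
On a joint eigenvector where $\Omega=\lambda$, exactly $n+\lambda$ of them equal $1$.
The right-hand side of (2) is therefore the expectation in $\chi\otimes\chi$ of
\[
\prod_{p=1}^{2n}(1+z\,\gamma_p\otimes\gamma_p)=\sum_{Q\subseteq[2n]}z^{|Q|}\,\gamma_Q\otimes\gamma_Q,
\]
where $\gamma_Q$ is the product of the $\gamma_p$ for $p\in Q$ in increasing order.

Let $\Par e_I=(-1)^{|I|}e_I$.
Under $\cH_{2n}=\cH_n\otimes\cH_n$, the operator $\gamma_p\gamma_{2n+p}$ becomes $\gamma_p\Par\otimes\gamma_p$.
We have $\gamma_p\Par\gamma_{p'}\Par=-\gamma_p\gamma_{p'}$.
So if $|Q|$ is even, the term of $B_z$ indexed by $Q$ is
\[
(\ii z)^{|Q|}(-1)^{|Q|/2}\,\gamma_Q\otimes\gamma_Q=z^{|Q|}\,\gamma_Q\otimes\gamma_Q.
\]
In both expansions, the terms with $|Q|$ odd reverse the parity of the second factor and have expectation zero.
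The two expectations agree.
\end{proof}

\subsection{Bit lengths}

\begin{lemma}\label{l:bits}
Every element of $\KK$ that arises in the algorithm of Theorem~\ref{thm:A} can be represented with $|C|^{O(1)}$ bits.
\end{lemma}

\begin{proof}
We represent elements of $\KK$ by their coordinates, in lowest terms, in a fixed integral basis.
Say that a vector $\phi$ has \defn{height} at most $\eta$ if there is a positive integer $D\le2^\eta$ such that all coordinates of all $D\phi_I$ are integers of absolute value at most $2^\eta$.

A Pauli string permutes the amplitudes up to powers of $\ii$.
So applying a linear combination of Pauli strings that is written with $b$ bits raises the height by $O(b)$.
Conjugation raises it by $O(1)$, and heights add under tensor products up to $O(1)$.
It follows that each $\psi^{(t)}$ has height $O(|C|)$.

Every vector for which we form a chart lies on at most $4n$ modes.
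It is obtained from at most four copies of one $\psi^{(t)}$ by conjugations, tensor products, and $O(n)$ scalars and linear elements, each of description length $|C|^{O(1)}$.
So it has height $|C|^{O(1)}$.

Because the arithmetic is exact, each table entry is an amplitude of one of these vectors, however often the centre has moved.
A partial sum in \eqref{eq:recursion} has at most $2^{4n}$ terms, and these have the common denominator $D^2$.
So it has polynomial length, and the quotient in \eqref{eq:recursion} is again an amplitude.
The remaining numbers come from sums of polynomially many terms of polynomial length, and from linear systems of order $2n+1$ with such entries.
These too have polynomial length.
\end{proof}

\end{document}
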